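\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Supershifts for general potentials]{\bf Schr\"odinger evolution of supershifts for general potentials: persistence and its sharp limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

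\begin{document}

\begin{abstract}
Superoscillations are known to survive the Schr\"odinger evolution, in the form of a supershift, for a number of potentials with an explicit Green's function. We prove that they survive for all times, in every dimension and for every locally square integrable potential $V\geq-C(1+|x|^2)$, once the wave function is averaged in time against a test function of Gevrey order $2$. The theorem also covers magnetic fields and time dependent perturbations, and it uses no information on the Green's function. The order $2$ is optimal. For the anharmonic oscillator $|x|^p$, $p>2$, on the line, supershifts persist exactly up to Gevrey order $p$, and beyond this order the evolution of the standard superoscillating sequence diverges on every open subset of space-time. For polynomial potentials which are bounded below, in any dimension, persistence in the usual locally uniform sense holds if and only if the degree is at most two.
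\end{abstract}

\maketitle

\section{Introduction}

A band limited function can imitate, on an arbitrarily long interval, a plane wave whose frequency lies far outside the band. Such superoscillations play a role in the theory of weak measurements \cite{AAV} and in optics and signal processing \cite{Road}. In quantum mechanics one wants to know what becomes of them under the Schr\"odinger equation
\begin{equation}\label{Eq_Sch}
\begin{split}
i\frac{\partial}{\partial t}\Psi(t,x)&=\big((-i\nabla-A(x))^2+V(x)+W(t,x)\big)\Psi(t,x),\qquad t>0,\ x\in\R^d,\\
\Psi(0,x)&=F(x).
\end{split}
\end{equation}
The model case, for $d=1$ and a fixed number $a>1$, is the sequence
\begin{equation}\label{Eq_Fn}
F_n(x)=\Big(\cos\frac xn+ia\sin\frac xn\Big)^n=\sum_{l=0}^nC_l(n)e^{i(1-2l/n)x},\qquad C_l(n)=\binom nl\frac{(1+a)^{n-l}(1-a)^l}{2^n}.
\end{equation}
It contains only frequencies from $[-1,1]$ and converges to $e^{iax}$. Writing $\Psi(F)$ for the solution of \eqref{Eq_Sch}, one says that this \emph{supershift} persists if
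\begin{equation}\label{Eq_Pers}
\lim_{n\to\infty}\sum_{l=0}^nC_l(n)\Psi\big(e^{i(1-2l/n)x}\big)=\Psi\big(e^{iax}\big).
\end{equation}
The difficulty is that $|F_n|$ reaches the size $a^n$ at distance $\pi n/2$ from the origin, while the Schr\"odinger equation has infinite speed of propagation.

The free particle was studied in \cite{BP,ACSST13}. Later \eqref{Eq_Pers} was proved for the harmonic oscillator and other quadratic Hamiltonians \cite{BCSS,HOPS}, for point interactions \cite{ABCS21}, and for further solvable models; see \cite{Mem,CSSY,PW,S23}. Aharonov, Behrndt, Colombo and Schlosser \cite{ABCS22} found a common explanation for $d=1$: the limit \eqref{Eq_Pers} holds locally uniformly if the Green's function extends holomorphically to a double sector and obeys suitable bounds there; see also \cite{S22}. In these papers the hypotheses are verified by means of explicit formulas. The question of which Hamiltonians satisfy \eqref{Eq_Pers} is posed in the introduction of \cite{HOPS}. To our knowledge the published results do not decide it for a general bounded potential, nor for the quartic oscillator.

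Our aim is an answer that involves only the potential. It turns out that persistence is a general phenomenon, provided the wave function is observed with a finite time resolution. Let $V\in L^2_{\rm loc}(\R^d)$ be any real potential with $V\geq-C(1+|x|^2)$, and let $\rho\in C_c^\infty((0,\infty))$ satisfy $|\rho^{(j)}|\leq C_\eps\eps^jj!^2$ for every $\eps>0$. The support of $\rho$ may be arbitrarily short. Our main result, Theorem~\ref{thm_main}, gives
\begin{equation}\label{Eq_Main}
\lim_{n\to\infty}\int\rho(t')\Psi(t+t',\cdot\,;F_n)\,dt'=\int\rho(t')\Psi(t+t',\cdot\,;e^{iax})\,dt'
\end{equation}
in $L^2_{\rm loc}$, locally uniformly in $t\geq0$. The same holds for every exponentially bounded supershift and for all $A$, $V$, $W$ in Assumption~\ref{ass}. The proof rests on a weighted estimate in Section~\ref{sec2}, by which one time derivative controls two powers of $|x|$. In Section~\ref{sec3} we use it to solve \eqref{Eq_Sch} for all exponentially growing data, and in Section~\ref{sec4} we deduce the persistence of supershifts. Section~\ref{sec5} shows that the average in \eqref{Eq_Main} cannot be omitted and that $j!^2$ cannot be replaced by $j!^s$ with $s>2$. For superquadratic potentials on the line, under a monotonicity condition, Theorem~\ref{thm_line} gives a necessary and sufficient condition for persistence at each order $s$. For $V=|x|^p$ the condition is $s\leq p$. Theorem~\ref{thm_poly} treats polynomial potentials in any dimension. It implies that the locally uniform persistence of \cite{ABCS22} holds for such a potential exactly when its degree is at most two.

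The exponents have a simple origin. A wave which covers a distance $R$ in bounded time has energy at least of order $R^2$. The average in \eqref{Eq_Main} damps it by $e^{-MR}$ for every $M$, and this compensates any exponential growth of the data. In the potential $|x|^p$ a wave released at distance $R$ does reach the origin, and it does so with energy $R^p$.

Several ideas come from earlier work. Supershifts with values in distributions and hyperfunctions were introduced by Colombo, Sabadini, Struppa and Yger \cite{CSSY} for the focal times of the harmonic oscillator. Moments of the position were estimated by moments of the energy in \cite{RaSi}. For time independent semibounded operators, decay estimates like ours also follow from the wave equation method of \cite{CGT}. The Gevrey order $2$ is familiar from Schr\"odinger type equations with complex first order terms \cite{KB}. Yajima \cite{Ya} showed that Green's functions of superquadratic potentials on the line are nowhere smooth (see \cite{KNT} for radial potentials), and Theorem~\ref{thm_line} exploits the growth of the eigenvalue gaps as he does. Theorem~\ref{thm_poly} combines the wave packets of \cite{Hag,CR} with the brake orbits of \cite{Sei}.

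\section{Weighted estimates}\label{sec2}

We write $\jx=(1+|x|^2)^{1/2}$ and $\nabla_A=\nabla-iA$. The norm of $L^2=L^2(\R^d)$ is $\|\cdot\|$, and $(F,u)=\int F\overline u\,dx$ whenever the integrand is integrable. Constants $c,C>0$ may change from line to line.

\begin{ass}\label{ass}
Let $A\in C^1(\R^d;\R^d)$, let $V\in L^2_{\rm loc}(\R^d)$ be real, and let $W:\R\times\R^d\to\R$ be measurable and smooth in $t$. We require the following.
\begin{enumerate}
\item[(i)] $(-i\nabla-A)^2+V$ is essentially self-adjoint on $C_c^\infty(\R^d)$. Its closure is denoted by $H$.
\item[(ii)] There are $\theta\in[0,1)$ and $C$ such that
\[
\int V|\phi|^2dx\geq-\theta\|\nabla_A\phi\|^2-C\|\jx\phi\|^2,\qquad\phi\in C_c^\infty(\R^d).
\]
\item[(iii)] For all $T,\eps>0$ there is $C_{T,\eps}$ such that
\[
|\partial_t^jW(t,x)|\leq C_{T,\eps}\,\eps^jj!^2\jx^2,\qquad|t|\leq T,\ x\in\R^d,\ j\geq0.
\]
\end{enumerate}
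\end{ass}

\begin{rem}
For $A=0$, conditions {\rm(i)} and {\rm(ii)} hold for every $V\in L^2_{\rm loc}$ with $V\geq-C\jx^2$, by the Faris--Lavine theorem \cite[Section X.5]{RS}. They also hold for arbitrary $A\in C^1$ if $V$ is bounded below, and for the Coulomb Hamiltonians of atoms and molecules \cite[Sections X.2 and X.4]{RS}. No continuity in $x$ is required of $V$ or $W$, and $V$ may grow arbitrarily fast.
\end{rem}

Assumption~\ref{ass} is in force throughout the paper. For $L\geq1$ we use the bounded weight
\begin{equation}\label{Eq_w}
w=w_L=\frac{(L+1)\jx}{L+\jx},\qquad\text{which satisfies}\qquad1\leq w\leq\jx,\quad|\nabla w|\leq\frac w{\jx},
\end{equation}
and increases to $\jx$ as $L\to\infty$. Let $\Y$ be the Hilbert space of all $\phi\in\dom H$ with $\jx^2\phi\in L^2$, normed by $(\|H\phi\|^2+\|\jx^2\phi\|^2)^{1/2}$.

\begin{prop}\label{prop_static}
The space $C_c^\infty(\R^d)$ is dense in $\Y$. Moreover, there is $C$ such that for all $k\geq1$, $L\geq1$ and $\phi\in\dom H$
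\begin{equation}\label{Eq_Im}
|\Im(H\phi,w^{4k}\phi)|\leq Ck\|w^{2k}\phi\|\big(\|w^{2k-2}H\phi\|+\|w^{2k}\phi\|+k\|w^{2k-2}\phi\|\big).
\end{equation}
\end{prop}

\begin{proof}
For a smooth real function $\zeta$ and $\phi\in C_c^\infty$, integration by parts gives
\begin{align}
\Re(H\phi,\zeta^2\phi)&=\|\nabla_A(\zeta\phi)\|^2+\int V|\zeta\phi|^2dx-\|\phi\nabla\zeta\|^2,\label{Eq_IMS}\\
|\Im(H\phi,\zeta^2\phi)|&\leq2\big\||\nabla\zeta|\nabla_A\phi\big\|\,\|\zeta\phi\|.\label{Eq_Flux}
\end{align}
From \eqref{Eq_IMS} and Assumption~\ref{ass}~(ii) we get
\begin{equation}\label{Eq_Grad}
\|\zeta\nabla_A\phi\|^2\leq C\big(|(H\phi,\zeta^2\phi)|+\|\jx\zeta\phi\|^2+\|\phi\nabla\zeta\|^2\big).
\end{equation}
The function $\zeta=w^{2k}/\jx$ satisfies $\zeta^2\leq w^{2k-2}w^{2k}$ and $|\nabla\zeta|\leq3kw^{2k-2}$. Hence $\|\jx^{-1}w^{2k}\nabla_A\phi\|$ is at most a constant times the bracket in \eqref{Eq_Im}. Now \eqref{Eq_Flux} with $\zeta=w^{2k}$ and $|\nabla\zeta|\leq2kw^{2k}/\jx$ yields \eqref{Eq_Im}. Since $w$ is bounded, the inequality extends from the core $C_c^\infty$ to $\dom H$.

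Next, \eqref{Eq_Grad} with $\zeta=\jx^{-1}$ gives $\|\jx^{-1}\nabla_A\phi\|\leq C(\|H\phi\|+\|\phi\|)$. Let $\chi_r=\chi(\cdot/r)$, $r\geq1$, where $\chi\in C_c^\infty$ equals $1$ near the origin. As $|\nabla\chi_r|\leq C/\jx$, multiplication by $\chi_r$ is bounded on $\dom H$ uniformly in $r$. It converges to the identity on the core, hence strongly on $\dom H$. Thus $\chi_r\phi\to\phi$ in $\Y$ for $\phi\in\Y$. If $\phi_i\in C_c^\infty$ converge to $\phi$ in $\dom H$, then $\chi_r\phi_i\to\chi_r\phi$ in $\Y$. This proves the density.
\end{proof}

Put $P=-i\partial_t+H+W$. Let $\E_T$ be the space of smooth functions $f:\R\to L^2$ which vanish for $|t|\geq T$ and for which
\[
|f|_m=\max_{k+j\leq m}\sup_t\|\jx^{2k}\partial_t^jf(t)\|
\]
is finite for all $m$, and let $\E=\bigcup_T\E_T$. The next proposition contains the central estimate. It is essential that $K$ does not depend on $\eps$.

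\begin{prop}\label{prop_key}
For every $f\in\E_T$ there is a unique $u_f\in C^\infty([0,\infty);\Y)$ with $Pu_f=f$ for $t\geq0$ and $u_f(t)=0$ for $t\geq T$. There are constants $C,K$, depending only on $T$ and the Hamiltonian, and for every $\eps\in(0,1]$ a number $m_0$ independent of $f$, such that
\begin{equation}\label{Eq_Key}
\|\jx^{2m-2}u_f(0)\|\leq Ce^{KmT}\max_{k+j\leq m}\Big((\eps m^2)^{m-k-j}\sup_t\|\jx^{2k}\partial_t^jf(t)\|\Big),\qquad m\geq m_0.
\end{equation}
\end{prop}

\begin{proof}
Uniqueness holds because a solution of $Pu=0$ in this class has constant norm.

\medskip
\noindent\textit{Step 1.} We first solve a truncated problem. Multiply $W$ by a compactly supported function of $t$, of Gevrey order $3/2$, which equals $1$ on $[0,T]$. This does not change the problem, and now
\[
b_l:=\sup_{t,x}\jx^{-2}|\partial_t^lW(t,x)|\leq C_\eps\eps^ll!^2\qquad\text{for every }\eps>0.
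\]
Set $W_L=w^2\jx^{-2}W$ and $P_L=-i\partial_t+H+W_L$, so that $|\partial_t^lW_L|\leq b_lw^2$. Consider the equation
\begin{equation}\label{Eq_Volterra}
u(t)=-i\int_0^\infty e^{i\sigma H}(f-W_Lu)(t+\sigma)\,d\sigma,\qquad t\in\R.
\end{equation}
For each $j$ and large $\gamma$, the right hand side is a contraction on the $C^j$ functions vanishing for $t\geq T$, with the norm $\sup_te^{\gamma t}\sum_{l\leq j}\|\partial_t^lu(t)\|$. Hence \eqref{Eq_Volterra} has a smooth solution $u=u_L$. All its time derivatives take values in $\dom H$, and $P_Lu=f$. Since $f$ and $W_L$ vanish for very negative $t$, each $\|\partial_t^ju(t)\|$ is bounded on $\R$.

\medskip
\noindent\textit{Step 2.} Let $v$ be one of the functions $\partial_t^ju$ and $h=P_Lv$. For $\gamma>0$ write $\|v\|_\gamma^2=\int_\R e^{2\gamma t}\|v(t)\|^2dt$. As $W_L$ is real,
\[
\frac12\frac d{dt}\|w^{2k}v\|^2=\Im(Hv,w^{4k}v)-\Im(h,w^{4k}v).
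\]
We multiply by $e^{2\gamma t}$ and integrate. Using \eqref{Eq_Im} and $Hv=h+i\partial_tv-W_Lv$ we obtain
\begin{equation}\label{Eq_Energy}
\gamma\|w^{2k}v\|_\gamma\leq\|w^{2k}h\|_\gamma+Ck\big(\|w^{2k-2}h\|_\gamma+\|w^{2k-2}\partial_tv\|_\gamma+\|w^{2k}v\|_\gamma+k\|w^{2k-2}v\|_\gamma\big).
\end{equation}
This also holds for $k=0$, where the last term is absent.

\medskip
\noindent\textit{Step 3.} Let $m\geq1/\eps$ and $\Lambda=\eps m^2$, so that $\Lambda\geq m$. Define the finite numbers
\[
\mathcal N=\max_{k+j\leq m}\Lambda^{-k-j}\|w^{2k}\partial_t^ju\|_\gamma,\qquad
\mathcal F=\max_{k+j\leq m}\Lambda^{-k-j}\|\jx^{2k}\partial_t^jf\|_\gamma,\qquad
\Sigma=\sum_{l=1}^m\binom mlb_l\Lambda^{1-l}.
\]
The function $h_j=P_L\partial_t^ju=\partial_t^jf-\sum_{l=1}^j\binom jl(\partial_t^lW_L)\partial_t^{j-l}u$ satisfies
\[
\|w^{2k}h_j\|_\gamma\leq\Lambda^{k+j}(\mathcal F+\Sigma\mathcal N),\qquad k+j\leq m.
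\]
We insert this into \eqref{Eq_Energy}, divide by $\Lambda^{k+j}$ and use $k\leq m\leq\Lambda$. The result is
\begin{equation}\label{Eq_Close}
\gamma\mathcal N\leq C_1\big(\mathcal F+(m+\Sigma)\mathcal N\big),
\end{equation}
with $C_1$ independent of $m,\eps,\gamma,L$. Since $l!\leq2m^{l-2}$ for $2\leq l\leq m$,
\[
\Sigma\leq mb_1+C_{\eps/2}\,\eps m^2\sum_{l=2}^m\frac{l!}{(2m)^l}\leq mb_1+\eps C_{\eps/2}\leq m(b_1+1)
\]
for all $m\geq m_0(\eps)$. Choose $K=C_1(b_1+2)+1$ and $\gamma=Km$. Then \eqref{Eq_Close} gives $\mathcal N\leq C_1\mathcal F$, and therefore
\begin{equation}\label{Eq_Uniform}
\|w_L^{2k}\partial_t^ju_L\|_\gamma\leq C_1\Lambda^m\mathcal F,\qquad k+j\leq m,\ L\geq1.
\end{equation}

\medskip
\noindent\textit{Step 4.} By \eqref{Eq_Uniform}, along a sequence $L\to\infty$ the functions $u_L$ converge weakly in every $H^j((0,T+1);L^2)$ to some $u$. By lower semicontinuity and monotone convergence, the norms of $\jx^{2k}\partial_t^ju$ over $t>0$ obey the bound \eqref{Eq_Uniform}. Hence $\jx^{2k}u$ is a smooth $L^2$-valued function on $[0,\infty)$ for every $k$. Testing the equation against functions in $C_c^\infty$, which form a core, shows that $u(t)\in\dom H$ and $Hu=f+i\partial_tu-Wu$. The right hand side is smooth in $t$, so $u\in C^\infty([0,\infty);\Y)$. Finally, \eqref{Eq_Key} follows from \eqref{Eq_Uniform} for $(k,j)=(m-1,0)$ and $(m-1,1)$, the Sobolev inequality on $[0,1]$, and $\|g\|_\gamma\leq\sqrt{2T}e^{\gamma T}\sup_t\|g(t)\|$ for $g\in\E_T$.
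\end{proof}

Taking $\eps=1$ and one large value of $m$, we obtain the following.

\begin{cor}\label{cor_L1}
For every $T$ there are $\nu$ and $C$ with $\|u_f(0)\|_{L^1}\leq C|f|_\nu$ for all $f\in\E_T$.
\end{cor}

\section{Test functions and solutions of the Schr\"odinger equation}\label{sec3}

We now give a meaning to \eqref{Eq_Sch} for growing initial values. Write $\langle\Psi,f\rangle=\int_0^\infty(\Psi(t),f(t))\,dt$. The weak form of \eqref{Eq_Sch} is
\begin{equation}\label{Eq_Weak}
\langle\Psi,P\eta\rangle=-i(F,\eta(0))
\end{equation}
for test functions $\eta$. For square integrable data it has the expected solution.

\begin{prop}
For $F\in L^2$ there is exactly one $\Psi(F)\in L^\infty((0,\infty);L^2)$ which satisfies \eqref{Eq_Weak} for all $\eta\in C_c^\infty(\R^{1+d})$. Moreover,
\begin{equation}\label{Eq_Dual}
\langle\Psi(F),f\rangle=-i(F,u_f(0)),\qquad f\in\E.
\end{equation}
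\end{prop}

\begin{proof}
With $W$ replaced by $w_L^2\jx^{-2}W$, the Dyson series yields a solution of constant norm $\|F\|$. A weak-$*$ limit as $L\to\infty$ satisfies \eqref{Eq_Weak}. By Proposition~\ref{prop_static}, $\Y$ has an orthonormal basis in $C_c^\infty(\R^d)$. The partial sums of the expansion of $u_f(t)$ in this basis are admissible test functions, and they converge to $u_f$ in $H^1((0,\infty);\Y)$. Hence every solution satisfies \eqref{Eq_Weak} with $\eta=u_f$. This is \eqref{Eq_Dual}, and uniqueness follows.
\end{proof}

For $B\geq0$ let $L^2_B$ be the space with norm $\|F\|_B=\|e^{-B|x|}F\|$. For $F\in L^2_B$ we use the Gaussian regularization from \cite{ABCS22} and set
\begin{equation}\label{Eq_Def}
\langle\Psi(F),f\rangle:=\lim_{\delta\to0^+}\big\langle\Psi(e^{-\delta|x|^2}F),f\big\rangle.
\end{equation}
By dominated convergence, the limit exists and is given by \eqref{Eq_Dual} whenever $Fu_f(0)$ is integrable. In particular, Corollary~\ref{cor_L1} shows that $\Psi(F)$ is a distribution for every bounded $F$, with
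\begin{equation}\label{Eq_Finite}
|\langle\Psi(F),f\rangle|\leq C\|F\|_\infty|f|_\nu,\qquad f\in\E_T.
\end{equation}
For exponentially growing data we need smaller spaces of test functions.

\begin{defi}
Let $\D_\infty$ be the space of all $f\in\E$ with compact support in $\R^{1+d}$. For $1<s<\infty$ let $\D_s$ consist of those $f\in\D_\infty$ for which
\[
\|f\|_{s,\eps}=\sup_{t\in\R,\,j\geq0}\frac{\|\partial_t^jf(t)\|}{\eps^jj!^s}<\infty\qquad\text{for every }\eps>0.
\]
A function $\rho\in C_c^\infty(\R)$ is \emph{of class $s$} if it satisfies the corresponding scalar condition.
\end{defi}

These are Gevrey classes of Beurling type in $t$, with no regularity in $x$. We recall some standard facts; see \cite{Bj}. There are cutoff functions of class $s$ with arbitrarily small support, and the Gevrey bounds are preserved under products. Put
\[
\omega_s(\tau)=(1+|\tau|)^{1/s}\quad(s<\infty),\qquad\omega_\infty(\tau)=\log(2+|\tau|),\qquad\widehat f(\tau)=\int_\R e^{i\tau t}f(t)\,dt.
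\]
The functions $\omega_s$ are subadditive, and $1+|\tau|\leq Ce^{\omega_s(\tau)}$. A function $f\in\D_\infty$ belongs to $\D_s$ if and only if $e^{M\omega_s(\tau)}\|\widehat f(\tau)\|$ is bounded for every $M$.

\begin{thm}\label{thm_solve}
Let Assumption~\ref{ass} hold and let $B\geq0$. Then the limit \eqref{Eq_Def} exists for all $F\in L^2_B$ and $f\in\D_2$. For all $T,r>0$ there are $\eps,C>0$ such that
\begin{equation}\label{Eq_Cont}
|\langle\Psi(F),f\rangle|\leq C\|F\|_B\|f\|_{2,\eps}
\end{equation}
whenever $f$ is supported in $[-T,T]\times\{|x|\leq r\}$. Moreover, $\Psi(F)$ satisfies \eqref{Eq_Weak} for all $\eta(t,x)=\rho(t)\phi(x)$ with $\rho$ of class $2$ and $\phi\in C_c^\infty(\R^d)$.
\end{thm}

\begin{proof}
With $K$ from Proposition~\ref{prop_key}, choose $\eps\in(0,1]$ such that $2B^2e^{KT}\eps<1$. If $m$ is so large that $\eps m^2\geq1+r^2$, then
\[
\|\jx^{2k}\partial_t^jf(t)\|\leq(1+r^2)^k\eps^jj!^2\|f\|_{2,\eps}\leq(\eps m^2)^{k+j}\|f\|_{2,\eps},\qquad k+j\leq m.
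\]
Since $m^{2m}\leq2^m(2m)!$, the estimate \eqref{Eq_Key} gives
\[
\frac{\|\jx^{2m-2}u_f(0)\|}{(2m-2)!}\leq Cm^2(2e^{KT}\eps)^m\|f\|_{2,\eps}
\]
for all large $m$. After increasing $C$ it holds for all $m\geq1$, because $\jx\geq1$. Summing the power series of $\cosh(B\jx)$, we find
\[
\|e^{B|x|}u_f(0)\|\leq C\|f\|_{2,\eps}.
\]
Hence \eqref{Eq_Def} exists, and \eqref{Eq_Cont} follows from \eqref{Eq_Dual}. For $\eta$ as in the statement, $P\eta\in\D_2$ by Assumption~\ref{ass}~(iii), and $u_{P\eta}=\eta$ for $t\geq0$. Thus \eqref{Eq_Dual} gives \eqref{Eq_Weak}.
\end{proof}

As $L^2$ is dense in $L^2_B$, this is the only continuous extension of the usual evolution to $L^2_B$. For confining potentials, an estimate of Agmon type \cite{Ag} allows more test functions.

\begin{thm}\label{thm_confine}
Let $2\leq s\leq\infty$ and $W=0$. Suppose that $V$ is bounded below and that
\begin{equation}\label{Eq_Growth}
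|x|\leq C\omega_s(V(x))\qquad\text{for almost all }x\in\R^d.
\end{equation}
Then, for all $f\in\D_s$ and $B\geq0$, the limit \eqref{Eq_Def} exists on $L^2_B$ and is continuous in $F\in L^2_B$.
\end{thm}

Condition \eqref{Eq_Growth} means that for large $|x|$ one has $V(x)\geq c|x|^s$ if $s<\infty$, and $V(x)\geq e^{c|x|}$ if $s=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm_confine}]
Extend $u_f$ to $t\in\R$ by \eqref{Eq_Volterra} with $W_L=0$, and put $v=e^tu_f$ and $g=e^tf\in\D_s$. Then $\phi=\widehat v(\tau)$ solves $(H-\tau+i)\phi=\widehat g(\tau)$, so $\|\phi\|\leq\|\widehat g(\tau)\|$. The bounded weight $\zeta=e^{Bw_L}$ satisfies $|\nabla\zeta|\leq B\zeta$. By \eqref{Eq_IMS} and Fatou's lemma,
\[
\int(V-B^2-\tau)|\zeta\phi|^2dx\leq\Re\big((H-\tau)\phi,\zeta^2\phi\big)\leq\|\zeta\widehat g(\tau)\|\,\|\zeta\phi\|.
\]
On the set where $V-B^2-\tau<1$ we have $|x|\leq C\omega_s(\tau)$ by \eqref{Eq_Growth}. Therefore
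\[
\|\zeta\phi\|^2\leq\|\zeta\widehat g(\tau)\|\,\|\zeta\phi\|+C(1+|\tau|)e^{C\omega_s(\tau)}\|\phi\|^2,
\]
with $C$ independent of $L$ and $\tau$. Since $g$ has compact support, letting $L\to\infty$ gives $\|e^{B|x|}\widehat v(\tau)\|\leq Ce^{M\omega_s(\tau)}\|\widehat g(\tau)\|$ for some $M$. The right hand side is integrable in $\tau$. Hence $e^{B|x|}u_f(0)\in L^2$, and the claim follows from \eqref{Eq_Dual}.
\end{proof}

\section{Persistence of supershifts}\label{sec4}

We adapt the notion of supershift from \cite{CSSY,ABCS22} to the present setting.

\begin{defi}[Supershift]
Let $\mathcal U\subsetneq\mathcal O$ be sets and $\varphi_\kappa\in\bigcup_BL^2_B$ for $\kappa\in\mathcal O$. A sequence
\begin{equation}\label{Eq_Shift}
\Phi_n=\sum_{l=0}^nC_l(n)\varphi_{\kappa_l(n)},\qquad C_l(n)\in\C,\quad\kappa_l(n)\in\mathcal U,
\end{equation}
is a \emph{supershift} if it converges in some $L^2_B$ to $\varphi_\kappa$ with $\kappa\in\mathcal O\setminus\mathcal U$. We say that \emph{supershifts persist in $\D_s'$} if for every such sequence and every $f\in\D_s$ the following pairings exist and
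\[
\lim_{n\to\infty}\sum_{l=0}^nC_l(n)\langle\Psi(\varphi_{\kappa_l(n)}),f\rangle=\langle\Psi(\varphi_\kappa),f\rangle.
\]
\end{defi}

The weighted uniform convergence on a complex domain assumed in \cite{ABCS22} implies convergence in some $L^2_B$. So does pointwise convergence on $\R^d$ together with a bound $|\Phi_n|\leq Ce^{B|x|}$. No analyticity of the $\varphi_\kappa$ is needed.

For a real function $\rho$ of class $2$ with support in $(0,\infty)$ and for $t\geq0$, we define the time average $\Psi_\rho(t,\cdot\,;F)$ by
\[
\big(\Psi_\rho(t,\cdot\,;F),\phi\big)=\big\langle\Psi(F),\rho(\cdot-t)\otimes\phi\big\rangle,\qquad\phi\in L^2\text{ with compact support}.
\]
This is the integral in \eqref{Eq_Main}. We can now state the main theorem.

\begin{thm}[Supershift property]\label{thm_main}
For every Hamiltonian satisfying Assumption~\ref{ass}, supershifts persist in $\D_2'$. Moreover, for every supershift \eqref{Eq_Shift} and every $\rho$ as above,
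\begin{equation}\label{Eq_Avg}
\lim_{n\to\infty}\sum_{l=0}^nC_l(n)\Psi_\rho(t,\cdot\,;\varphi_{\kappa_l(n)})=\Psi_\rho(t,\cdot\,;\varphi_\kappa)
\end{equation}
in $L^2_{\rm loc}(\R^d)$, uniformly for $t$ in compact subsets of $[0,\infty)$. If $d\leq3$, $A=0$ and $V$ is locally bounded, the convergence is uniform on compact subsets of $[0,\infty)\times\R^d$.
\end{thm}

\begin{proof}
By linearity we have to estimate $\Psi(F)$ for $F=\Phi_n-\varphi_\kappa$, where $\|F\|_B\to0$. The first claim is immediate from \eqref{Eq_Cont}. The same inequality gives
\begin{equation}\label{Eq_Loc}
\|\Psi_\rho(t,\cdot\,;F)\|_{L^2(|x|<r)}\leq C\|F\|_B,\qquad0\leq t\leq T,
\end{equation}
which proves \eqref{Eq_Avg}. Now let $A=0$ and let $V$ be locally bounded. Take $\eta=\rho(\cdot-t)\otimes\phi$ with $\phi\in C_c^\infty(|x|<r)$. Since $\eta(0)=0$, \eqref{Eq_Weak} and \eqref{Eq_Cont} yield
\[
|(\Psi_\rho(t,\cdot\,;F),\Delta\phi)|=|\langle\Psi(F),(-i\partial_t+V+W)\eta\rangle|\leq C\|F\|_B\|\phi\|.
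\]
So \eqref{Eq_Loc} also holds for $\Delta\Psi_\rho$. Interior elliptic regularity gives a bound in $H^2_{\rm loc}$, and for $d\leq3$ this implies a locally uniform bound.
\end{proof}

\begin{cor}
Under Assumption~\ref{ass}, the function $\C^d\ni\kappa\mapsto\langle\Psi(e^{i\kappa\cdot x}),f\rangle$ is entire for every $f\in\D_2$. For the sequence \eqref{Eq_Fn} and every unit vector $e\in\R^d$,
\[
\big\langle\Psi(F_n(e\cdot x)),f\big\rangle=\big\langle\Psi(e^{iae\cdot x}),f\big\rangle+O(1/n).
\]
\end{cor}

\begin{proof}
The map $\kappa\mapsto e^{i\kappa\cdot x}$ is holomorphic from $\{|\Im\kappa|<B\}$ to $L^2_B$, for every $B$. By \cite[Section 2]{CSSY},
\begin{equation}\label{Eq_Rate}
|F_n(z)|\leq e^{(a+1)|z|},\qquad|F_n(z)-e^{iaz}|\leq\frac{2(a^2-1)}{3n}|z|^2e^{(a+1)|z|},\qquad z\in\C.
\end{equation}
Both claims now follow from \eqref{Eq_Cont}.
\end{proof}

\begin{rem}
The four potentials treated in \cite{ABCS22} satisfy Assumption~\ref{ass} if their time dependent coefficients obey the Gevrey bounds in {\rm(iii)}. That paper needs only continuous coefficients and obtains convergence without averaging, on a possibly finite time interval. Its results are therefore not contained in Theorem~\ref{thm_main}. The next section shows that its conclusion fails for anharmonic potentials.
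\end{rem}

\section{Anharmonic oscillators}\label{sec5}

In this section $A=0$ and $W=0$, and $F_n$ is the sequence \eqref{Eq_Fn} with an arbitrary fixed $a>1$. Each $F_n$ is bounded, so $\Psi(F_n)$ is a well defined distribution by \eqref{Eq_Finite}. An $L^2$ or $L^\infty$ norm of a distribution is understood to be infinite if the distribution does not belong to that space. We first state the results and then prove them in (I) and (II).

\begin{thm}\label{thm_line}
Let $V\in C^1(\R)$ be real, with $V(x)/x^2\to\infty$ as $|x|\to\infty$ and $xV'(x)\geq V(x)$ for large $|x|$. Let $\Omega\subset(0,\infty)\times\R$ be any nonempty open set.
\begin{enumerate}
\item[(i)] There is $c>0$ such that $\|\Psi(F_n)\|_{L^2(\Omega)}\geq ca^n/\sqrt n$ for all large $n$.
\item[(ii)] Let $2\leq s\leq\infty$. Supershifts persist in $\D_s'$ if and only if \eqref{Eq_Growth} holds. If it fails, there is $f=\rho\otimes\eta\in C_c^\infty(\Omega)$, with $\rho$ of class $s$, such that $\sup_n|\langle\Psi(F_n),f\rangle|=\infty$.
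\end{enumerate}
\end{thm}

The condition $xV'\geq V$ is automatic for superquadratic potentials which are convex near $\pm\infty$. For $V=|x|^p$, $p>2$, supershifts persist in $\D_s'$ exactly for $s\leq p$. In particular, for the quartic oscillator $\Psi(F_n)$ diverges in the sense of distributions on every open set. Under the hypotheses of the theorem, convergence in distributions holds precisely when $V$ grows at least exponentially, as for $V=\cosh x$.

\begin{thm}\label{thm_poly}
Let $V\geq-C\jx^2$ be a real polynomial on $\R^d$ of degree $p\geq3$, and let $U\subset\R^d$ be any open ball. Then there is an index $k$ such that the initial values $G_n(x)=F_n(x_k)$ have the following properties.
\begin{enumerate}
\item[(i)] There are $c,C>0$ such that $\|\Psi(G_n)\|_{L^\infty((0,Cn^{1-p/2})\times U)}\geq ca^n$ for infinitely many $n$.
\item[(ii)] For all $p<s\leq\infty$ and $T>0$ there is $f\in\D_s\cap C_c^\infty((-T,T)\times U)$ such that $\sup_n|\langle\Psi(G_n),f\rangle|=\infty$.
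\end{enumerate}
If the leading homogeneous part of $V$ is positive on the unit sphere, then supershifts persist in $\D_s'$ if and only if $s\leq p$.
\end{thm}

For $d\geq2$ this theorem locates the divergence only in time intervals adjacent to $t=0$. That suffices for the following classification.

\begin{cor}\label{cor_poly}
For a real polynomial $V\geq-C\jx^2$ on $\R^d$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some $T>0$ and all $k=1,\dots,d$, the solutions $\Psi(F_n(x_k))$ are continuous functions which converge to $\Psi(e^{iax_k})$ uniformly on compact subsets of $[0,T)\times\R^d$.
\item[(ii)] The degree of $V$ is at most two.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm_poly}~(i) shows that (i) implies (ii). The converse is essentially known \cite{Mem,HOPS,ABCS22}, and we recall the argument. For a quadratic potential, the solution with initial value $e^{-\delta|x|^2+i\kappa x_k}$ is the exponential of a quadratic polynomial in $(x,\kappa)$. Its coefficients solve a Riccati system and are continuous in $(\delta,t)\in[0,1]\times[0,T]$ for small $T$. Hence $\Psi(e^{i\kappa x_k})=\sum_jc_j(t,x)\kappa^j$ is entire in $\kappa$, locally uniformly in $(t,x)$, and
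\[
\Psi(F_n(x_k))=\sum_jc_j(t,x)(-i)^jF_n^{(j)}(0).
\]
By \eqref{Eq_Rate} and Cauchy's estimates, $F_n^{(j)}(0)\to(ia)^j$ and $|F_n^{(j)}(0)|\leq(e(a+1))^j$. Dominated convergence gives (i).
\end{proof}

\begin{rem}
Let $s>2$. Theorem~\ref{thm_line} with $V=|x|^p$, $2<p<s$, shows that $\D_2$ cannot be replaced by $\D_s$ in Theorem~\ref{thm_main}. Nor can $j!^2$ be replaced by $j!^s$ in Assumption~\ref{ass}~{\rm(iii)}. Indeed, take $\rho\otimes\eta$ from Theorem~\ref{thm_line}~{\rm(ii)}, where we may assume that $\rho$ is real and $|\rho|<1$. Then $\vartheta=\arcsin\rho$ is of class $s$, and $2i\rho=\rho_0e^{i\vartheta}-\rho_0e^{-i\vartheta}$ for a cutoff $\rho_0$ of class $2$. The perturbation $W=\pm\vartheta'(t)$ multiplies the wave function by $e^{\mp i\vartheta}$. For one of the two signs, the pairing with $\rho_0\otimes\eta\in\D_2$ is therefore unbounded.
\end{rem}

Both proofs use the following bounds for real $x$, which are immediate from \eqref{Eq_Fn}:
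\begin{equation}\label{Eq_Peak}
|F_n(x)|\leq a^n,\qquad|F_n'(x)|\leq a^n,\qquad|F_n(x)|\geq\tfrac12a^n\quad\text{if }\big||x|-\tfrac{\pi n}2\big|\leq1.
\end{equation}
They also use the norms
\[
\|f\|_{(M)}=\sup_\tau e^{M\omega_s(\tau)}\|\widehat f(\tau)\|_{H^M(\R^d)},\qquad M\in\mathbb N.
\]
The smooth functions with support in a fixed compact set and all these norms finite form a Fr\'echet space contained in $\D_s$. By \eqref{Eq_Finite}, $\Psi(F)$ is continuous on this space for each bounded $F$.

\subsection*{(I) Superquadratic potentials on the line}
Let $V$ be as in Theorem~\ref{thm_line}. Then $H$ has simple eigenvalues $\lambda_1<\lambda_2<\dots$ and an orthonormal basis of real eigenfunctions $\phi_j$. Put $X(\lambda)=\max\{|x|:V(x)\leq\lambda\}$, so that $X(\lambda)=o(\sqrt\lambda)$. Outside some interval $[-x_0,x_0]$ the quotient $V(x)/|x|$ is positive and nondecreasing in $|x|$ on each half-line. For large $\lambda$ this implies
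\begin{equation}\label{Eq_X}
X(K\lambda)\leq KX(\lambda)\quad(K\geq1),\qquad|V'(x)|\geq\frac{V(x)}{|x|}\geq\frac\lambda{2X(\lambda)}\quad\text{if }V(x)\geq\frac\lambda2.
\end{equation}

\begin{prop}\label{prop_spec}
One has $\lambda_{j+1}-\lambda_j\to\infty$. For every bounded open interval $U$ there are $\eta_j\in C_c^\infty(U)$ with
\begin{equation}\label{Eq_Eta}
|(\phi_j,\eta_j)|\geq cX(\lambda_j)^{-1/2},\qquad\|\eta_j\|_{H^M}\leq C_M(1+|\lambda_j|)^{M/2}\quad(M\geq0).
\end{equation}
\end{prop}

\begin{proof}
For large $\lambda$ let $\phi=\phi_+$ be a nontrivial real solution of $-\phi''+V\phi=\lambda\phi$ in $L^2(0,\infty)$. The function $E=\phi'^2+(\lambda-V)\phi^2$ satisfies $E'=-V'\phi^2$. It is integrable on $(0,\infty)$, since $\phi'$ and $|V|^{1/2}\phi$ are square integrable there, and it is monotone on $[x_0,\infty)$. Hence $E(x)=\int_x^\infty V'\phi^2$ for $x\geq x_0$. On $[0,x_0]$ we have $|E'|\leq CE/\lambda$. It follows that $0\leq E\leq CE(0)$ on $[0,\infty)$.

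Where $V\leq\lambda/2$ we use $\phi^2\leq2E/\lambda$, and elsewhere $\phi^2\leq2X(\lambda)V'\phi^2/\lambda$, which follows from \eqref{Eq_X}. The same argument applies to a solution $\phi_-\in L^2(-\infty,0)$. We obtain
\begin{equation}\label{Eq_Half}
\int_{\pm x>0}\phi_\pm^2\,dx\leq C\frac{X(\lambda)}\lambda\big(\phi_\pm'(0)^2+\lambda\phi_\pm(0)^2\big).
\end{equation}
For large $\mu$ and $\lambda\in[\mu,2\mu]$, let $\vartheta_\pm(\lambda)$ be a continuous argument of $\phi_\pm'(0)+i\sqrt\mu\,\phi_\pm(0)$. Green's formula gives the usual identity for Pr\"ufer angles,
\[
\frac{d\vartheta_\pm}{d\lambda}=\mp\frac{\sqrt\mu\int_{\pm x>0}\phi_\pm^2\,dx}{\phi_\pm'(0)^2+\mu\phi_\pm(0)^2}.
\]
By \eqref{Eq_Half}, the function $\vartheta_--\vartheta_+$ is strictly increasing with derivative at most $CX(\mu)/\sqrt\mu=o(1)$. The eigenvalues are the points where it lies in $\pi\mathbb Z$. Thus the gaps tend to infinity.

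Variation of constants gives $\phi_j(x)=\alpha_j\big(\sin(\sqrt{\lambda_j}x+\beta_j)+O(\lambda_j^{-1/2})\big)$ on $U$, where $\alpha_j^2=\phi_j(0)^2+\phi_j'(0)^2/\lambda_j$. By \eqref{Eq_Half} and $\|\phi_j\|=1$ we have $\alpha_j^2\geq c/X(\lambda_j)$. For large $j$ take $\eta_j=\chi\sin(\sqrt{\lambda_j}x+\beta_j)$ with a fixed nonzero $\chi\in C_c^\infty(U)$, $\chi\geq0$. For the finitely many other $j$ take any $\eta_j\in C_c^\infty(U)$ with $(\phi_j,\eta_j)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_line}]
We have $\|\phi_j\|_{L^1}\leq C\|\jx\phi_j\|\leq C(1+|\lambda_j|)^{1/2}$, so the coefficients $b_j(n)=(F_n,\phi_j)$ are defined. By Proposition~\ref{prop_spec}, the number of eigenvalues below $\Lambda$ is $O(\Lambda)$. Put $V_n=\min\{V(2n),V(-2n)\}$. For large $n$ we have $X(V_n)=2n$.

\medskip
\noindent\textit{Step 1.} We show that there is $K\geq1$ such that, for large $n$,
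\begin{equation}\label{Eq_Mass}
\sum_{\lambda_j\leq KV_n}|b_j(n)|^2\geq ca^{2n}.
\end{equation}
Let $y=\pm\pi n/2$, with the sign for which the minimum $V_n$ is attained. Put $g=a^{-n}\chi(\cdot-y)F_n$ with a fixed nonzero $\chi\in C_c^\infty((-1,1))$, $\chi\geq0$, and put $H_1=H+\max(0,-\min V)$. By \eqref{Eq_Peak},
\[
(F_n,g)\geq c_0a^n,\qquad\|g\|\leq C,\qquad\|H_1^{1/2}g\|^2\leq CV_n.
\]
Choose an even $\psi\in C_c^\infty((-1,1))$ with $\psi(0)=1$, and write $\psi(\xi)=\int\check\psi(\sigma)\cos(\sigma\xi)\,d\sigma$ with a Schwartz function $\check\psi$. Let $\Lambda\geq1$. The wave equation for $H_1$ has propagation speed one. Hence $g-\cos(\sigma\sqrt{H_1/\Lambda})g$ is supported in an interval of length $2+2|\sigma|$, and its $L^2$ norm is at most $|\sigma|\Lambda^{-1/2}\|H_1^{1/2}g\|$. Integration against $\check\psi$ gives
\[
\big\|g-\psi\big(\sqrt{H_1/\Lambda}\big)g\big\|_{L^1}\leq C\sqrt{V_n/\Lambda}.
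\]
For $\Lambda=KV_n$ with large $K$ this is at most $c_0/2$, so $|(F_n,\psi(\sqrt{H_1/\Lambda})g)|\geq c_0a^n/2$. Only eigenvalues $\lambda_j\leq\Lambda$ contribute to this pairing, and \eqref{Eq_Mass} follows from the Cauchy--Schwarz inequality.

\medskip
\noindent\textit{Step 2.} Choose bounded open intervals $I,U$ with $\overline I\times\overline U\subset\Omega$, and a compact interval $J\subset I$ of positive length. We use Ingham's inequality in the form due to Haraux \cite{Ing,Har}: if $\lambda_j$ is strictly increasing and $\lambda_{j+1}-\lambda_j\to\infty$, then
\[
\sum_j|c_j|^2\leq C_J\int_J\Big|\sum_jc_je^{-i\lambda_jt}\Big|^2dt
\]
for all summable sequences $(c_j)$. Let $\rho\geq0$ be smooth with $\int\rho=1$ and $J+\supp\rho\subset I$, and put $\rho_{t,\mu}(t')=\rho(t'-t)e^{-i\mu(t'-t)}$. For $t\in J$ and $\eta\in C_c^\infty(U)$, the eigenfunction expansion and dominated convergence in \eqref{Eq_Def} give
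\[
\langle\Psi(F_n),\rho_{t,\mu}\otimes\eta\rangle=\sum_jb_j(n)(\phi_j,\eta)\overline{\widehat\rho(\lambda_j-\mu)}\,e^{-i\lambda_jt}.
\]
The series converges absolutely. Consequently
\begin{equation}\label{Eq_Obs}
\sum_j|b_j(n)(\phi_j,\eta)\widehat\rho(\lambda_j-\mu)|^2\leq C_J\int_J|\langle\Psi(F_n),\rho_{t,\mu}\otimes\eta\rangle|^2dt.
\end{equation}

\medskip
\noindent\textit{Step 3.} To prove (i), take $\mu=0$ and sum \eqref{Eq_Obs} over an orthonormal basis of $L^2(U)$ consisting of test functions. Let $\rho$ tend to the Dirac measure. Young's inequality and Fatou's lemma give
\[
\sum_j|b_j(n)|^2\|\phi_j\|_{L^2(U)}^2\leq C_J\|\Psi(F_n)\|_{L^2(\Omega)}^2.
\]
For $\lambda_j\leq KV_n$ we have $\|\phi_j\|_{L^2(U)}^2\geq c/X(KV_n)\geq c'/n$ by \eqref{Eq_Eta} and \eqref{Eq_X}. Now (i) follows from \eqref{Eq_Mass}.

\medskip
\noindent\textit{Step 4.} The sufficiency of \eqref{Eq_Growth} in (ii) is Theorem~\ref{thm_confine}. Conversely, suppose that $\langle\Psi(F_n),\rho\otimes\eta\rangle$ is bounded in $n$ for all $\rho$ of class $s$ supported in $\overline I$ and all smooth $\eta$ supported in $\overline U$. By the Banach--Steinhaus theorem for bilinear forms on Fr\'echet spaces, there are $C,M$ with $|\langle\Psi(F_n),\rho\otimes\eta\rangle|\leq C\|\rho\otimes\eta\|_{(M)}$ for all $n,\rho,\eta$. We apply \eqref{Eq_Obs} with a fixed $\rho$ of class $s$, with $\mu=\lambda_j$ and with $\eta=\eta_j$. Subadditivity of $\omega_s$ and \eqref{Eq_Eta} yield
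\[
|b_j(n)|\leq CX(\lambda_j)^{1/2}(1+|\lambda_j|)^{M/2}e^{M\omega_s(\lambda_j)}\leq Ce^{M'\omega_s(\lambda_j)}
\]
for all $j,n$. Together with \eqref{Eq_Mass} this gives $a^n\leq Ce^{M''\omega_s(V_n)}$, that is, $n\leq C\omega_s(V_n)$. Since $V(x)\geq V_n$ for $2n\leq|x|\leq2n+2$ and large $n$, condition \eqref{Eq_Growth} holds.
\end{proof}

\subsection*{(II) Polynomial potentials}
Let $V$ be as in Theorem~\ref{thm_poly}, and let $x_*$ be the center of $U$. The leading part $V_p$ of $V$ is nonnegative and not identically zero. The polynomials $V_R(y)=R^{-p}V(Ry)$ satisfy $V_R=V_p+O(1/R)$ coefficientwise. We first find a classical particle which starts at rest far away and falls onto $x_*$.

\begin{prop}\label{prop_orbit}
There is $C$ such that for all large $R$ the system
\begin{equation}\label{Eq_Ham}
Q'=2\Xi,\qquad\Xi'=-\nabla V_R(Q)
\end{equation}
has a solution on an interval $[0,\sigma_R]$, $0<\sigma_R\leq C$, with
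\[
|Q|\leq C,\qquad\Xi(0)=0,\qquad V_R(Q(0))=1,\qquad Q(\sigma_R)=x_*/R.
\]
\end{prop}

\begin{proof}
Let $\mathcal M$ be the component of $\{V_R<1\}$ which contains $y_0=x_*/R$, with the Jacobi metric $(1-V_R)|dy|^2$. Its geodesics are the trajectories of \eqref{Eq_Ham} with $|\Xi|^2+V_R(Q)=1$, and their length element is $2|\Xi|^2d\sigma$. Fix $y_1$ with $V_p(y_1)=2$. The segment from $y_0$ to $y_1$ leaves $\mathcal M$ after a Jacobi length of at most $S$, where $S$ is independent of $R$. So the closed metric ball of radius $S$ around $y_0$ is not compact. By the Hopf--Rinow argument, some geodesic from $y_0$ cannot be continued to length $S+1$. The corresponding trajectory stays in $\mathcal M$ on a maximal interval $[0,\sigma_R)$, and $\int_0^{\sigma_R}2|\Xi|^2d\sigma\leq S+1$.

Put $C_1=1+(4+2p)(S+1)$. As long as $|Q|\leq C_1+2$, Euler's identity gives $Q\cdot\nabla V_R(Q)=pV_R(Q)+O(1/R)\geq1-p|\Xi|^2$ for large $R$. Hence
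\[
(|Q|^2)''=8|\Xi|^2-4Q\cdot\nabla V_R(Q)\leq(8+4p)|\Xi|^2-4.
\]
Since $y_0\to0$, two integrations give $|Q(\sigma)|^2\leq1+C_1\sigma-2\sigma^2<(C_1+2)^2$. By continuity this holds on all of $[0,\sigma_R)$. Thus $\sigma_R$ and $Q$ are bounded independently of $R$, and the solution extends to $\sigma_R$. By maximality $V_R(Q(\sigma_R))=1$, so $\Xi(\sigma_R)=0$. Reversing time finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poly}]
Since $V_R(Q(0))=1$, we have $|Q(0)|\geq c$. Hence there are an index $k$ and a sequence $R\to\infty$ along which $y=RQ(0)$ satisfies $cR\leq|y_k|\leq CR$. Choose $n$ with $||y_k|-\pi n/2|\leq1$, so that $n$ and $R$ are comparable. We extend $(Q,\Xi)$ a fixed small distance beyond both ends of $[0,\sigma_R]$. All derivatives of $Q$ and $\Xi$ are bounded there, uniformly in $R$.

\medskip
\noindent\textit{Step 1.} We construct a wave packet along this orbit. Put
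\[
\ell=R^{(2-p)/4},\quad\delta=\frac\ell R,\quad\sigma=\frac t{\ell^2},\quad q(t)=RQ(\sigma),\quad\xi(t)=R^{p/2}\Xi(\sigma),\quad z=\frac{x-q(t)}\ell.
\]
Then $\ell^2R^p=\delta^{-2}$, $\dot q=2\xi$ and $\dot\xi=-\nabla V(q)$. With the phase $\Theta=\int_0^t(|\xi|^2-V(q))\,dt'+\xi\cdot(x-q)$, a direct computation gives, for any function $v(\sigma,z)$,
\begin{align}
P(e^{i\Theta}v)&=\ell^{-2}e^{i\Theta}(L_0+\delta Y)v,\qquad L_0=-i\partial_\sigma-\Delta_z+\tfrac12z\cdot\nabla^2V_R(Q)z,\label{Eq_Packet}\\
\partial_t(e^{i\Theta}v)&=R^pe^{i\Theta}\big(-i-i\delta z\cdot\nabla V_R(Q)-2\delta\,\Xi\cdot\nabla_z+\delta^2\partial_\sigma\big)v.\label{Eq_Cost}
\end{align}
Here $\delta^3Y(\sigma,z)$ is the sum of the terms of order at least three in the Taylor expansion of $V_R(Q+\delta z)$ in $z$. Thus $Y$ is a polynomial in $z$ whose coefficients are bounded, with all $\sigma$-derivatives, uniformly in $R$. Define $v_j$ by
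\[
L_0v_0=0,\quad v_0(0)=e^{-|z|^2},\qquad L_0v_j=-Yv_{j-1},\quad v_j(0)=0\quad(j\geq1).
\]
The unitary propagator of $L_0$ conjugates the operators $z_i,\partial_{z_i}$ into linear combinations of themselves with uniformly bounded coefficients. It is therefore uniformly bounded on the Schwartz space. By Duhamel's formula, each $v_j$ and all its $\sigma$-derivatives are bounded in that space uniformly in $R$. For an integer $N$ to be chosen, put $g=e^{i\Theta}\sum_{j\leq N}\delta^jv_j$. By \eqref{Eq_Packet},
\begin{equation}\label{Eq_Res}
Pg=\ell^{-2}\delta^{N+1}e^{i\Theta}Yv_N,\qquad g(0,x)=e^{-|x-y|^2/\ell^2}.
\end{equation}
In Schwartz seminorms of the amplitude, each $t$-derivative costs at most a factor $CR^p$ by \eqref{Eq_Cost}. Each $x$-derivative costs at most $CR^{p/2}$, and each power of $\jx$ at most $CR$.

\medskip
\noindent\textit{Step 2.} Let $t_R=\ell^2\sigma_R\leq CR^{1-p/2}$. Choose a smooth function $\beta(t)$ which equals $1$ on $[0,t_R]$, is supported in $[-R^{-p},t_R+R^{-p}]$, and satisfies $|\beta^{(j)}|\leq C_jR^{pj}$. Let $\chi\in C_c^\infty(U)$ equal $1$ near $x_*$, and define
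\[
f_R=-i\mathbf 1_{t>0}\,\beta'\chi g,\qquad h_R=\beta Pg-i\mathbf 1_{t>0}\,\beta'(1-\chi)g.
\]
Both are smooth, and $P(\beta g)=f_R+h_R$ for $t\geq0$. By the uniqueness in Proposition~\ref{prop_key} and by \eqref{Eq_Dual},
\[
\langle\Psi(G_n),f_R+h_R\rangle=-i(G_n,g(0))=-i\pi^{d/2}\ell^d\big(F_n(y_k)+O(\ell a^n)\big),
\]
where we used the bound on $F_n'$ in \eqref{Eq_Peak}. Also $|F_n(y_k)|\geq a^n/2$.

Fix $T>0$, and let $\nu$ be as in \eqref{Eq_Finite}. For $t\in[t_R,t_R+R^{-p}]$ we have $|q(t)-x_*|\leq CR^{-p/2}$, and hence $|z|\geq c/\ell$ on the support of $1-\chi$. So the second term of $h_R$ is smaller than any power of $R$ in the norm $|\cdot|_\nu$. By \eqref{Eq_Res}, the first term has norm at most $C_NR^{C_0}\delta^{N+1}$, with $C_0$ independent of $N$. We fix $N$ so large that $|h_R|_\nu=o(\ell^d)$. Then \eqref{Eq_Finite} gives, for large $R$ in our sequence,
\begin{equation}\label{Eq_Lower}
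|\langle\Psi(G_n),f_R\rangle|\geq c\,\ell^da^n.
\end{equation}
The function $f_R$ is supported in $[t_R,t_R+R^{-p}]\times U$ and satisfies $\|f_R\|_{L^1}\leq C\ell^d$. This proves (i).

\medskip
\noindent\textit{Step 3.} To prove (ii) we replace $f_R$ by a Gevrey function. Choose $\mu\in(p,s)$ and put $\Lambda=R^\mu$. Let $\psi\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$. Let $\rho$ be of class $s$, supported in $(-T,T)$ and equal to $1$ near $0$. Define
\[
\widetilde f_R=\rho\cdot\psi(i\partial_t/\Lambda)f_R.
\]
By Step 1, $|\tau|^j\|\widehat{f_R}(\tau)\|_{H^M}\leq C_{j,M}R^{p(j+M)}$. For large $R$ we have $\rho f_R=f_R$, and so, for every $j>\nu+1$,
\[
|f_R-\widetilde f_R|_\nu\leq C\int_{|\tau|\geq\Lambda}|\tau|^\nu\|\widehat{f_R}(\tau)\|\,d\tau\leq C_j\Lambda^{\nu+1-j}R^{pj}.
\]
For large $j$ this is $o(\ell^d)$, because $\mu>p$. By \eqref{Eq_Finite}, the lower bound \eqref{Eq_Lower} therefore holds for $\widetilde f_R$ as well. On the other hand, subadditivity of $\omega_s$ and $\mu<s$ give
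\[
\|\widetilde f_R\|_{(M)}\leq C_MR^{pM}e^{M\omega_s(2\Lambda)}=e^{o(R)}\qquad\text{for every }M.
\]
All $\widetilde f_R$ are supported in the compact set $\supp\rho\times\supp\chi$. If (ii) were false, the Banach--Steinhaus theorem would give $C$ and $M$ with $|\langle\Psi(G_n),\widetilde f_R\rangle|\leq C\|\widetilde f_R\|_{(M)}$. Then $a^n\leq e^{o(R)}$, which is impossible since $n\geq cR$.

Finally, if $V_p>0$ on the unit sphere, then \eqref{Eq_Growth} holds with $s=p$. Theorem~\ref{thm_confine} gives persistence in $\D_s'$ for $s\leq p$, and (ii) excludes it for $s>p$.
\end{proof}

\end{document}
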